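\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lpt}{\mathrm{lpt}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\vep}{\varepsilon}

\title{Polylogarithmic Fractional Longest Path Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if the longest paths of a connected graph have $\ell$ vertices, then they have a fractional transversal of weight $(\log \ell)^{O(1)}$; the earlier bounds are polynomial in $\ell$. Consequently, in every family of longest paths, some vertex lies on a $(\log\ell)^{-O(1)}$ fraction of the members, and polylogarithmically many vertices meet all but a $1/\ell$ fraction of them. These statements also hold for the longest cycles of a $2$-connected graph.
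\end{abstract}

\section{Introduction}

Any two longest paths in a connected graph have a common vertex. Gallai~\cite{Gal68} asked whether one vertex must lie on all of them, and Walther~\cite{Wal69} found a graph with no such vertex. Much of the later work asks how strongly the longest paths must nevertheless concentrate on a few vertices. The usual measure is $\lpt(G)$, the least size of a set of vertices that meets every longest path in $G$. Gr\"unbaum~\cite{Gru74} found a connected graph with $\lpt(G)=3$, and Walther~\cite{Wal69} and Zamfirescu~\cite{Zam72} raised the question of a constant upper bound. A companion question is whether every three longest paths share a vertex (see~\cite{SZZ13}).

The upper bounds in the literature are polynomial. Let $G$ be a connected $n$-vertex graph whose longest paths have $\ell$ vertices. After a linear bound of Rautenbach and Sereni~\cite{RS14}, the first sublinear bound, $\lpt(G)\le 8n^{3/4}$, was obtained by Long, Milans, and Munaro~\cite{LMM21}. Kierstead and Ren~\cite{KR23} lowered the exponent to $2/3$. Norin, Steiner, Thomass\'e, and Wollan~\cite{NSTW25} proved that $\lpt(G)\le\sqrt{8n}$ and $\lpt(G)=O(\ell^{5/9})$, and Buci\'c, Christoph, Pokrovskiy, and Steiner~\cite{BCPS26} proved that $\lpt(G)\le \ell^{1/2+o(1)}$. These results guarantee a vertex on about an $\ell^{-1/2}$ fraction of the longest paths.

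We show that the concentration is much stronger. A \emph{fractional longest path transversal} is an assignment of nonnegative weights to the vertices under which every longest path has weight at least $1$. Let $\lpt^*(G)$ be the least total weight of such an assignment. We prove (Theorem~\ref{thm:main}) that every connected graph with $\ell\ge2$ satisfies
\[
\lpt^*(G)=O(\log^{44}\ell).
\]
Thus the linear programming relaxation of the problem of Walther and Zamfirescu has a positive answer up to a polylogarithmic factor. It follows that, in any family $\cF$ of longest paths, $\Omega(|\cF|/\log^{44}\ell)$ members pass through one vertex. It also follows that $O(\log^{45}\ell)$ vertices meet all but a $1/\ell$ fraction of $\cF$, and that $1+O(\log^{44}\ell\cdot\log|\cF|)$ vertices meet all of $\cF$. Since a graph can have exponentially many longest paths, we do not obtain a better worst-case bound on $\lpt(G)$ itself.

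For longest cycles, define $\lct(G)$ and $\lct^*(G)$ in the same way. Here one assumes that $G$ is $2$-connected, so that longest cycles pairwise intersect, and then $\lct(G)\le\sqrt{8n}$ by~\cite{NSTW25}. We prove that $\lct^*(G)=O(\log^{44}\ell)$, where now $\ell$ is the circumference.

Transversal bounds have been a main tool for finding long paths in vertex-transitive graphs \cite{GLSTY24,NSTW25,BCPS26}, and the parameter that matters there is the fractional one, which equals $n/\ell$ in such graphs. For connected vertex-transitive graphs, the bound $\ell\ge n^{1-o(1)}$ of Li and Methuku~\cite{LM26} says that $\lpt^*(G)=n^{o(1)}$, and the linear bound of Ma and Zhao~\cite{MZ26} says that $\lpt^*(G)=O(1)$. Both proofs use structure theorems for vertex-transitive graphs. Our result shows that, up to a polylogarithmic factor, the conclusion needs no symmetry.

Both of our bounds come from a statement about arbitrary intersecting families of paths (Theorem~\ref{thm:spread}). Roughly, if a random member of such a family is unlikely to contain any given vertex, then the graph has a cycle much longer than the central part of a typical member. The main step merges many disjoint paths into one cycle, using a version of P\'osa's rotations~\cite{Pos76} in which vertices may be discarded at a cost. The closest earlier work is that of Segal and Verstra\"ete~\cite{SV26} and of Ma and Zhao~\cite{MZ26}, who merge disjoint cycles, by a different method, under toughness-type hypotheses on the whole graph. The device of giving up a random subfamily in order to connect the others also appears in~\cite{MZ26}.

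\section{Intersecting families of paths}\label{sec:paths}

Graphs are finite and simple. The \emph{size} of a path or cycle is its number of vertices, and \emph{disjoint} means vertex-disjoint. For sets of vertices $A$ and $B$, an \emph{$(A,B)$-path} meets $A$ exactly in its first vertex and $B$ exactly in its last. By Menger's Theorem, the maximum number of disjoint $(A,B)$-paths equals the minimum size of a set meeting all $(A,B)$-paths \cite[Theorem~3.3.1]{Die}.

Throughout this section $\ell$ is a sufficiently large integer, and
\[
\Lambda=\lceil 1000\ln\ell\rceil,\qquad \vep=\Lambda^{-44}.
\]
A probability distribution $\mu$ on the paths of a graph $G$ is \emph{intersecting} if every two paths in its support share a vertex. The \emph{mass} $m(A)$ of a vertex, set, or subgraph $A$ is the probability that a path chosen from $\mu$ meets $A$. Mass is monotone and subadditive. A vertex $v$ of a path $P$ is an \emph{inner} vertex of $P$ if $P-v$ has two components, each of mass at least $\Lambda^{-2}$.

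\begin{theorem}\label{thm:spread}
Let $\mu$ be an intersecting distribution on the paths of $G$ under which every vertex has mass at most $\vep$, and let $b$ be an integer with $1\le b\le\ell$. If a path chosen from $\mu$ has at least $b$ inner vertices with probability at least $1/10$, then $G$ has a cycle of size more than $10b$.
\end{theorem}

We need three lemmas. The first holds in every graph. It says that disjoint paths can be merged into one cycle, keeping half of a prescribed set of vertices, unless a small set breaks the graph into many pieces.

\begin{lemma}\label{lem:merge}
Let $U$ be a set of $W$ vertices of $G$ that is covered by $N$ disjoint paths, where $1\le N\le W$, and let $h=\log_2(4W)$. Suppose that no cycle contains more than $W/2$ vertices of $U$. Then there are an integer $M$ with $2\le M\le 2N$ and a set $X$ of at most $73Mh^3$ vertices such that either $U\subseteq X$, or $U$ has $M$ disjoint subsets, each of size at least $W/(35Mh)$, no two of which meet the same component of $G-X$.
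\end{lemma}

\begin{proof}
The \emph{weight} $w(H)$ of a subgraph $H$ is $|V(H)\cap U|$. A \emph{system} is a subgraph of $G$ with maximum degree at most $2$. If a system $H$ has $a$ path components (single vertices included) and $c$ cycle components, let $\Phi(H)=3a+2c$. Let $f(j)$ be the maximum weight of a system with $\Phi\le j$. We have $f(2)\le W/2$ and $f(3N)=W$. Since $\sum_{j=3}^{3N}1/j\le h$, there is $j$ with $3\le j\le 3N$ such that the integer $\kappa=f(j)-f(j-1)$ is at least $W/(2jh)$. Let $F$ be a system attaining $f(j)$. Then $\Phi(F)=j$, and
\begin{equation}\label{eq:gap}
\text{every system $H$ with $\Phi(H)<j$ has $w(H)\le w(F)-\kappa$.}
\end{equation}
In particular, every component of $F$ has weight at least $\kappa$.

Let $F$ have $a$ path components and $c$ cycle components, and let $M=\max\{2a,c\}$. Then $2\le M\le 2N$ and $j\le 7M/2$, so $W/\kappa\le 7Mh$. If $\kappa\le2$, then we take $X=U$. Otherwise let $\tau=\lfloor\kappa/3\rfloor$, and note that $\tau\ge\kappa/5\ge W/(35Mh)$. Let $Y$ be the set of ends of the path components of $F$, so that $|Y|\le M$.

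We define $M$ disjoint \emph{zones}, each of weight at least $\tau$. If $2a\ge c$ (the \emph{path case}), then the zone of $y\in Y$ is the shortest subpath of $F$ that starts at $y$ and has weight $\tau$. If $2a<c$ (the \emph{cycle case}), then the zones are the cycles of $F$. We will show that for every family $\cA$ of zones there is a set $X_\cA$ of at most $73Mh^2$ vertices such that no component of $G-X_\cA$ meets both a zone in $\cA$ and a zone outside $\cA$. This suffices. Numbering the zones in binary gives $\lceil\log_2M\rceil\le h$ families such that every pair of zones is split by one of them, and we take $X$ to be the union of the corresponding sets $X_\cA$.

Fix $\cA$. A \emph{state} is a pair $(H,x)$, where $H$ is a system and $x$, the \emph{active} vertex, is an end of a path component of $H$. In the path case, the \emph{initial} states are the pairs $(F,x)$ such that $x\in Y$ and the zone of $x$ is in $\cA$. In the cycle case, they are the pairs $(F-e,x)$ such that $e$ is an edge of a cycle in $\cA$ and $x$ is an end of $e$. From a state $(H,x)$ we allow three kinds of moves.
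\begin{itemize}
\item \emph{Retreat.} If $x$ has a neighbor $x'$ in $H$, go to $(H-x,x')$.
\item \emph{Extension.} If $xy\in E(G)$ and $y\notin V(H)$, add $y$ and $xy$ to $H$, and make $y$ active.
\item \emph{Rotation.} If $xy\in E(G)\setminus E(H)$ and $y$ has degree $2$ in a path component of $H$, go to $(H+xy-yz,z)$, where $z$ is a neighbor of $y$ in $H$. When $x$ and $y$ are in the same component, $z$ must be the neighbor that lies between them.
\end{itemize}
A \emph{run} is a sequence of moves from an initial state. Its \emph{cost} is the number of its retreats that delete a vertex of $U$. A run of cost $\theta$ ends at a system of weight at least $w(F)-\theta$. Moves preserve the number of path components and the set of cycle components, so every system in a run has $\Phi=j$ in the path case and $\Phi=j+1$ in the cycle case. Every vertex added or deleted by a move is active just before or just after that move, and every edge deleted by a move is incident with such an active vertex. The edge $e$ of an initial state is also incident with an active vertex.

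Let $\rho(v)$ be the least cost of a run ending with $v$ active, with $\rho(v)=\infty$ if there is no such run. For an integer $\theta$ with $\tau-1\le\theta\le2\tau-2$, let $R_\theta=\{v:\rho(v)\le\theta\}$. Note that $\theta+\tau+1<\kappa$. We establish three properties of $R_\theta$.

\smallskip
(i) \emph{The set $R_\theta$ contains every zone in $\cA$. It is disjoint from every other zone and from every cycle of $F$ that is not in $\cA$.}

The zones in $\cA$ are reached by retreats in the path case and by initial states in the cycle case. A cycle of $F$ outside $\cA$ remains a component throughout every run, so none of its vertices becomes active. It remains to consider a zone $Z\notin\cA$ in the path case. Suppose that a run of cost at most $\theta$ makes a vertex of $Z$ active, and let $(H,x)$ be its first state in which $x$ lies in $Z$ or has a neighbor in $Z$ in the graph $G$. No earlier active vertex is in or adjacent to $Z$. Hence no edge meeting $Z$ has been added and no vertex or edge of $Z$ has been deleted, and so $Z$ is still an end segment of a path component of $H$.

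If $x\in V(Z)$, then the last move was a rotation that deleted the edge of $F$ leaving $Z$, and $Z$ is a component of $H$. If $x\notin V(Z)$ and $x$ is adjacent to $Z$ in $H$, then $Z$ and $x$ together form a component. In these cases we delete that component. Otherwise there is $y\in V(Z)$ with $xy\in E(G)\setminus E(H)$. We shorten $Z$ from its end in $Y$ until $y$ is an end, and add $xy$. This joins two paths or closes a path into a cycle. In every case $\Phi$ decreases and we lose weight at most $\tau+1$, which contradicts~\eqref{eq:gap}.

\smallskip
(ii) \emph{If $y\notin R_\theta$ has a neighbor in $R_\theta$ in the graph $G$, then $y\in Y$ or $y$ has a neighbor in $R_\theta$ in the graph $F$.}

Suppose not, and let a run of cost at most $\theta$ end at $(H,x)$ with $xy\in E(G)$. No extension to $y$ is possible, so $y\in V(H)$. As $y$ was never active, $y\in V(F)$, and $y$ has degree $2$ in $F$. Neither edge of $F$ at $y$ is incident with a vertex of $R_\theta$. So both edges are in $H$, and neither is $xy$. If $y$ is on a cycle of $H$, then adding $xy$ and deleting an edge of that cycle at $y$ lowers $\Phi$ by $2$, which contradicts~\eqref{eq:gap}. Otherwise a rotation makes a neighbor of $y$ in $F$ active at no further cost, again a contradiction.

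\smallskip
(iii) \emph{Call a maximal subpath of a path component of $F$ with all vertices in $R_\theta$ a $\theta$-interval. If $J$ is a $\theta$-interval disjoint from $Y$, then $w(J)\ge\theta-\rho(v)+1$ for every $v\in V(J)$.}

Let $\beta$ be the minimum of $\rho$ on $J$. Among the runs of cost $\beta$ that end with an active vertex in $J$, take one with fewest moves, and let it end at $(H,x)$. It has at least one move, and none of its earlier active vertices is in $J$. The two vertices $u$ and $u'$ next to $J$ in $F$ are outside $R_\theta$, so they were never active. Therefore all edges of $F$ that meet $J$ are present before the last move. That move is then a retreat or a rotation, and it deletes exactly one edge, which is incident with $x$. The other edge of $F$ at $x$ begins a path in $H$ that follows $J$ to $u$ or $u'$. Retreating along this path makes $u$ or $u'$ active at total cost at most $\beta+w(J)$. Hence $\beta+w(J)\ge\theta+1$, which proves (iii).

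\smallskip
Let $n_\theta$ be the number of $\theta$-intervals $J$ disjoint from $Y$. Each has positive weight by (iii), and
\[
n_\theta=\sum_J\ \sum_{v\in V(J)\cap U}\frac1{w(J)}\le\sum_{v\in U\cap R_\theta}\frac{1}{\theta-\rho(v)+1}.
\]
Sum this over the $\tau$ values of $\theta$. For a fixed vertex $v$ the denominators are distinct positive integers, so the total is at most $W(1+\ln\tau)\le Wh$. Thus some $\theta$ has $n_\theta\le Wh/\tau\le35Mh^2$. For this $\theta$, let $X_\cA$ be the set of vertices outside $R_\theta$ that have a neighbor in $R_\theta$. A component of $G-X_\cA$ that meets $R_\theta$ lies inside $R_\theta$, so $X_\cA$ has the required separation property by (i). By (i) and (ii), every vertex of $X_\cA$ is in $Y$ or is next to a $\theta$-interval in $F$. Hence $|X_\cA|\le|Y|+2(|Y|+n_\theta)\le73Mh^2$.
\end{proof}

An intersecting distribution forces most of the pieces in Lemma~\ref{lem:merge} to have small mass. Given a threshold $q$, we say that a set $X$ \emph{hides} a vertex $v$ if $v\in X$ or $v$ lies in a component of $G-X$ of mass less than $q$.

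\begin{lemma}\label{lem:hide}
Let $\mu$ be an intersecting distribution under which every vertex has mass at most $\vep$, and let $q\ge\vep\Lambda^3$. Let $U$ be a set of $W$ vertices covered by $N$ disjoint paths, where $1\le N\le W\le\ell^2$. If $G$ has no cycle of size more than $W/2$, then some set $X$ with $|X|\le N\Lambda^3$ hides at least $W/\Lambda$ vertices of $U$.
\end{lemma}

\begin{proof}
Take $M$ and $X$ from Lemma~\ref{lem:merge}. Since $h\le3\ln\ell\le\Lambda/300$, we have $|X|\le M\Lambda^3/8\le N\Lambda^3$. We may assume that $U\not\subseteq X$.

The paths in the support of $\mu$ that avoid $X$ pairwise intersect, so they all lie in one component of $G-X$. A path with $i\ge1$ vertices in $X$ meets at most $2i$ components. Hence the masses of all components but one sum to at most $2\vep|X|$, and at most $1+2\vep|X|/q\le1+M/4$ components have mass at least $q$. It follows that at least $3M/4-1\ge M/4$ of the $M$ subsets given by Lemma~\ref{lem:merge} are entirely hidden. They contain at least $W/(140h)\ge W/\Lambda$ vertices.
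\end{proof}

Given a family $\cH$ of disjoint paths, an \emph{ear} is a path of size at least $3$ that meets $\bigcup\cH$ exactly in its two ends. The next lemma uses a familiar zigzag argument; much stronger results on paths through many edges of a matching are proved in~\cite{NSTW25,BCPS26}.

\begin{lemma}\label{lem:ears}
Let $s\ge2$ be an integer and let $\cH$ be a family of disjoint paths. Given more than $s^4|\cH|$ disjoint ears, there is a path that contains $s$ of them and lies in the union of these $s$ ears and at most $s+1$ members of $\cH$, which contain the ends of the $s$ ears.
\end{lemma}

\begin{proof}
Form a simple graph on $\cH$ by joining two members when some ear has an end on each. If this graph has a path with $s$ edges, then we join the corresponding ears along the members of $\cH$. Otherwise each of its subgraphs has a vertex of degree less than $s$, so it has at most $(s-1)|\cH|$ edges. Sorting the ears by the one or two members that contain their ends gives at most $s|\cH|$ classes, and some class has more than $s^3$ ears.

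List the vertices of the one or two members for this class in their order along the paths, one path after the other. Each ear of the class spans an interval of the list. If $s$ of these intervals are pairwise disjoint, then there is only one member, and we traverse the $s$ ears from left to right. Otherwise $s-1$ points meet all the intervals, so more than $s^2$ intervals have a common point. Among these, every left end precedes every right end. By the Erd\H{o}s--Szekeres Theorem~\cite{ES35}, which gives a monotone subsequence of length $s$ in any sequence of more than $(s-1)^2$ numbers, there are $s$ ears with left ends $x_1<\dots<x_s$ and right ends $y_1,\dots,y_s$ in monotone order. Visiting $x_1,y_1,y_2,x_2,x_3,y_3,\dots$, alternately along ears and along members of $\cH$, gives the path.
\end{proof}

To prove Theorem~\ref{thm:spread}, we sample disjoint subpaths whose total size is far larger than $b$. If there is no long cycle, then Lemma~\ref{lem:hide} hides a long piece of many of them. A random path seldom enters the hidden part of the graph, and this lets us string the hidden pieces together into a small number of paths. A second application of Lemma~\ref{lem:hide} then gives a set that is too small to hide them.

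\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Suppose that $G$ has no cycle of size more than $10b$. Let
\[
K=\Lambda^{23},\qquad p=\frac1{12K},\qquad q=\frac{p}{\Lambda^5},\qquad s=2\Lambda^4,\qquad d=16s^4,\qquad r=100d.
\]
Note that $q\ge\vep\Lambda^3$, that $d=256\Lambda^{16}$, and that $r\vep/p=O(\Lambda^{-5})$.

\smallskip
\emph{Step 1: disjoint subpaths.}
On each path in the support that has at least $b$ inner vertices, mark exactly $b$ of them. Cut each path in the support into consecutive segments $S_1,\dots,S_t$, where each segment is the shortest initial part of the remainder with mass at least $p$, or the whole remainder if there is no such part. Every segment has mass less than $2p$, and all but the last have mass at least $p$. Since $4p<\Lambda^{-2}$, each marked vertex lies in a segment $S_i$ with $2\le i\le t-2$. For such $i$, call the subpath formed by $S_{i-1}$, $S_i$, and $S_{i+1}$ a \emph{triple}, with \emph{middle} $S_i$ and \emph{outer segments} $S_{i-1}$ and $S_{i+1}$.

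Sample $K$ paths independently from $\mu$, and keep a triple of a sampled path if it meets none of the other $K-1$ paths. A triple has mass less than $6p$, so it is kept with conditional probability at least $1/2$. We may therefore fix a sample in which the middles of the kept triples contain at least $Kb/20$ marked vertices. Classify the kept triples whose middles contain a marked vertex by the residue of $i$ modulo $3$, and by the power of two $\lambda$ such that the number of marked vertices in the middle lies in $[\lambda,2\lambda)$. There are at most $3(1+\log_2\ell)\le\Lambda/40$ classes, and the triples in one class are disjoint. So we obtain $N$ disjoint triples, each with a middle of size at least $\lambda$, such that
\begin{equation}\label{eq:triples}
\lambda\le b\qquad\text{and}\qquad \Lambda^{22}b\le N\lambda\le Kb\le\ell^2.
\end{equation}

\smallskip
\emph{Step 2: hidden pieces.}
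Let $U$ consist of $\lambda$ vertices from each of the $N$ middles. Since $|U|\ge20b$, Lemma~\ref{lem:hide} gives a set $X$ with $|X|\le N\Lambda^3$ that hides at least $N\lambda/\Lambda$ vertices of $U$. Consider the maximal subpaths of the middles that consist of hidden vertices. If such a subpath is not a whole middle, then one of its ends is adjacent to a vertex that is not hidden, and that end lies in $X$. So there are at most $N+|X|\le2N\Lambda^3$ of these subpaths, and those of size less than $\lambda/(4\Lambda^4)$ contain at most $N\lambda/(2\Lambda)$ vertices in all. Hence at least $N/(2\Lambda)$ middles contain a hidden subpath of size exactly $\lambda'=\lceil\lambda/(4\Lambda^4)\rceil$. Choose one such subpath in each of these middles, and call it a \emph{core}.

Each triple has mass less than $1/2$, so some path $P_0$ in the support avoids at least half of the triples with a core. We retain only the triples that have a core and avoid $P_0$. If there are $k$ of them, then
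\begin{equation}\label{eq:k}
k\ge\frac{N}{4\Lambda}\ge\frac{\Lambda^{21}}4\ge d\qquad\text{and}\qquad |X|\le4k\Lambda^4.
\end{equation}
Deleting the core from a triple leaves two \emph{arms}, each containing an outer segment. The \emph{root} of an arm is its end next to the core. Let $G^-$ be obtained from $G$ by deleting the $k$ cores.

\smallskip
\emph{Step 3: linking the roots to few paths.}
We find a family $\cH$ of at most $2k/d$ disjoint paths in $G^-$ and at least $k/2$ disjoint ears of $\cH$, each containing a core.

For an outer segment $B$, let $B^\circ$ be the set of its vertices that are not hidden, and let $x_B=|V(B)\cap X|$. Each of the at most $x_B+1$ components of $B-X$ either lies in $B^\circ$ or has mass less than $q$. So $m(B^\circ)\ge p-q(2x_B+1)$, which is at least $p/2$ when $x_B\le\Lambda^5/8$. Call $B$ \emph{good} in this case. By~\eqref{eq:k}, all but at most $32k/\Lambda\le k/100$ of the $2k$ outer segments are good.

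For each good $B$ and each path $P$ in the support that meets $B^\circ$, choose one vertex of $P$ in $B^\circ$. Call it the \emph{contact} of $P$ with $B$, and give it the \emph{value} $\mu(P)/m(B^\circ)$, which is at most $2\mu(P)/p$. Contacts of different paths are regarded as distinct. The contacts with each good segment have total value $1$.

In each component of $P-X$, divide the contacts of $P$ into \emph{groups} of $r$ consecutive contacts, leaving fewer than $r$ contacts ungrouped. A component of $P-X$ that contains a contact has no hidden vertex, so it lies in $G^-$. If $P$ meets $X$, then $P-X$ has at most $2|V(P)\cap X|$ components. The ungrouped contacts of paths that meet $X$ therefore have total value at most
\[
\sum_P\frac{2\mu(P)}p\cdot2r|V(P)\cap X|\le\frac{4r\vep|X|}{p}=O(k/\Lambda),
\]
which is at most $k/100$. Discard these contacts.

Select each of the $2k$ outer segments independently with probability $1/(10d)$. The contacts in a group lie in $r$ different outer segments, so the probability that none of these is selected is at most $e^{-10}$. By Markov's inequality, there is an outcome in which at most $k/d$ segments are selected and the groups with no contact in a selected segment have total value at most $k/100$. Fix such an outcome and discard those groups. Let $\cH$ consist of $P_0$ and the selected segments. These are disjoint paths in $G^-$, and $|\cH|\le2k/d$ by~\eqref{eq:k}.

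The remaining contacts have total value at least $1.97k$. To each of them, say the contact of $P$ with $B$, we assign a walk in $G^-$ with the same value. The walk starts at the root of the arm containing $B$ and follows that arm to the contact. If the contact is in a group, then the walk continues along $P$ to a contact of the same group in a selected segment. If the contact is ungrouped, then $P$ avoids $X$ and so lies in $G^-$, and the walk continues along $P$ to a vertex of $P_0$.

Fix a vertex $v$. The arms are disjoint, so the walks that use $v$ in their first part have total value at most $1$. For each path $P$ through $v$, at most $2r$ walks use $v$ while following $P$, namely those of one group and those of the ungrouped contacts. Over all $P$, these walks have total value at most $4r\vep/p\le1/100$. Consequently a set that meets all the walks has at least $1.97k/1.01>3k/2$ vertices. By Menger's Theorem, $G^-$ has at least $3k/2$ disjoint $(A,\bigcup\cH)$-paths, where $A$ is the set of roots. For at least $k/2$ cores, both roots are ends of these paths. Each such core, together with its two paths, is an ear of $\cH$, and these ears are disjoint.

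\smallskip
\emph{Step 4: the contradiction.}
Let $k'\ge k/2$ be the number of these ears. Cut each member of $\cH$ into subpaths, called \emph{windows}, so that each window contains at most $d$ ends of ears and all but at most one window of each member contain exactly $d$. There are at most $2k'/d+|\cH|\le6k'/d$ windows. As long as at least $k'/2$ ears remain, their number exceeds $s^4$ times the number of windows, and Lemma~\ref{lem:ears} gives a path through $s$ of them. We record this path, and remove the at most $s+1$ windows that it uses and all ears with an end in them. Each round removes at most $2sd$ ears. We thus obtain $N'\ge k/(8sd)$ disjoint paths, each containing $s$ cores.

Let $U'$ be the vertex set of these $N's$ cores. By~\eqref{eq:triples} and~\eqref{eq:k},
\[
\ell^2\ge N\lambda\ge|U'|=N's\lambda'\ge\frac{k\lambda'}{8d}\ge\frac{N\lambda}{2^{15}\Lambda^{21}}\ge\frac{\Lambda b}{2^{15}}\ge20b.
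\]
By Lemma~\ref{lem:hide}, some set $X'$ with $|X'|\le N'\Lambda^3$ hides at least $|U'|/\Lambda$ vertices of $U'$. So $X'$ hides a vertex in at least $N's/\Lambda=2N'\Lambda^3$ cores. A triple that avoids $X'$ lies in a component of $G-X'$ of mass at least $p>q$, and then $X'$ hides none of its vertices. Hence $X'$ meets at least $2N'\Lambda^3$ disjoint triples, which is impossible.
\end{proof}

\section{Fractional transversals}\label{sec:frac}

By linear programming duality, $1/\lpt^*(G)$ is the least number $\eta$ for which some probability distribution on the longest paths of $G$ uses each vertex with probability at most $\eta$. The same holds for cycles. The bound for cycles follows quickly from Theorem~\ref{thm:spread}. Paths need more care, because most vertices of a longest path may fail to be inner.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following properties. If $G$ is connected and its longest paths have size $\ell\ge2$, then $\lpt^*(G)\le C(\ln\ell)^{44}$. If $G$ is $2$-connected and its longest cycles have size $\ell$, then $\lct^*(G)\le C(\ln\ell)^{44}$.
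\end{theorem}

\begin{proof}
In both cases the family is pairwise intersecting, so any one member is a transversal of size $\ell$. We may therefore assume that $\ell$ is large. Let $\Lambda$ and $\vep$ be as in Section~\ref{sec:paths}. It suffices to rule out a distribution $\mu$ on the family that uses each vertex with probability at most $\vep/2$.

Suppose first that $\mu$ is such a distribution on longest cycles, and define mass as before. Every cycle in the support has mass $1$, so we can greedily find four consecutive disjoint arcs $A_1,\dots,A_4$ on it, each of mass between $\Lambda^{-2}$ and $2\Lambda^{-2}$. One of $A_1\cup A_2$ and $A_3\cup A_4$ has at most $\ell/2$ vertices. Deleting the edge between those two arcs leaves a path on the same vertex set with at least $\ell/2$ inner vertices. Theorem~\ref{thm:spread}, applied to these paths with $b=\lceil\ell/2\rceil$, gives a cycle of size more than $5\ell$, a contradiction.

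Now suppose that $\mu$ is such a distribution on longest paths. We will set aside the two ends of one longest path and apply Theorem~\ref{thm:spread} in a block of what remains. (Restricting longest paths to a block is also used in~\cite{NSTW25}.) Let $\delta=4\Lambda^{-2}$. For a subfamily $\cP$ of the support, let $m_\cP(A)$ be the $\mu$-measure of the set of paths in $\cP$ that meet $A$.

Suppose that $\mu(\cP)\ge9/10$. Every longest path $Q$ has $m_\cP(Q)=\mu(\cP)$. The \emph{$\cP$-tails} of $Q$ are its shortest initial subpath and its shortest terminal subpath with $m_\cP\ge\delta$. Each has $m_\cP<2\delta$, so they are disjoint and leave a nonempty subpath between them, the \emph{$\cP$-body} of $Q$. Let $b(\cP)$ be the largest integer $b$ such that the paths in $\cP$ whose $\cP$-body has size at least $b$ have measure at least $1/2$. Then $1\le b(\cP)\le\ell$. Finally, let $\cP'$ be the set of $Q\in\cP$ such that
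\[
\mu\{P\in\cP: Q\text{ meets a $\cP$-tail of }P\}\le1/100.
\]
For each $P$, the paths in $\cP$ that meet a $\cP$-tail of $P$ have measure less than $4\delta$. Double counting gives $\mu(\cP\setminus\cP')\le400\delta$.

Start with the whole support and apply the operation $\cP\mapsto\cP'$ a total of $\lfloor\log_2\ell\rfloor+1$ times. All the resulting families have measure at least $9/10$, and $b(\cP)$ cannot drop by a factor of more than $2$ every time. So we may fix $\cP$ such that $\mu(\cP')\ge9/10$ and $b(\cP)\le2b$, where $b=b(\cP')$. Let $\cR$ be the set of paths in $\cP$ whose $\cP$-body has size at most $2b$, and let $\cL$ be the set of paths in $\cP'$ whose $\cP'$-body has size at least $b$. Then $\mu(\cR)\ge2/5$ and $\mu(\cL)\ge1/2$.

Choose $P$ from $\mu$ conditioned on $\cR$, let $T$ be the vertex set of its two $\cP$-tails, and let $\cS$ be the set of paths in $\cP'$ that avoid $T$. We always have $\mu(\cS)\ge9/10-4\delta\ge1/2$. Each fixed member of $\cP'$ meets $T$ with probability at most $1/40$. So if $A$ is a $\cP'$-tail of a fixed path $Q\in\cL$, then Markov's inequality gives $m_\cS(A)\ge m_{\cP'}(A)/2\ge\delta/2$ with probability at least $19/20$. Let $\cL^*$ be the set of $Q\in\cL\cap\cS$ whose $\cP'$-tails both have $m_\cS\ge\delta/2$. Each member of $\cL$ belongs to $\cL^*$ with probability at least $7/8$, and we fix $P$ so that $\mu(\cL^*)\ge7/16$.

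Let $u$ and $u'$ be the vertices of $T$ next to the $\cP$-body on $P$. Obtain $G_1$ from $G$ by deleting $T\setminus\{u,u'\}$ and adding the edge $uu'$ if it is absent. The part of $P$ from $u$ to $u'$ forms with $uu'$ a cycle of size at most $2b+2$. No cycle of $G_1$ through $uu'$ is longer, since deleting $uu'$ from it and restoring the tails would give a path in $G$ longer than $P$. Let $G_2$ be the block of $G_1$ containing $uu'$; it is $2$-connected and contains the $\cP$-body of $P$. If $D$ is a cycle of $G_2$ that does not use $uu'$, then two disjoint $(\{u,u'\},V(D))$-paths, the longer arc of $D$ between their ends, and $uu'$ form a cycle of size more than $|V(D)|/2$. Hence every cycle of $G_2$ has size at most $4b+4\le8b$.

Every $Q\in\cS$ is a path in $G_1$. It meets $P$ and avoids $T$, so it meets $G_2$. Each component of $G_1-V(G_2)$ has at most one neighbor in $G_2$, and every path in $\cS$ that meets the component contains this neighbor. This has three consequences. First, $Q\cap G_2$ is a path for every $Q\in\cS$. Second, these paths pairwise intersect. Third, a path in $\cS$ that meets $Q-V(G_2)$ contains an end of $Q\cap G_2$, so $m_\cS(Q-V(G_2))\le\vep$.

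Choose $Q$ from $\mu$ conditioned on $\cS$, and consider the distribution of $Q\cap G_2$. It is intersecting, and it gives each vertex mass at most $\vep$. If $Q\in\cL^*$, then the part in $G_2$ of each $\cP'$-tail of $Q$ has mass at least $\delta/2-\vep\ge\Lambda^{-2}$. In that case the $\cP'$-body of $Q$ lies in $Q\cap G_2$ and consists of inner vertices of this path. So $Q\cap G_2$ has at least $b$ inner vertices with probability at least $7/16$. By Theorem~\ref{thm:spread}, $G_2$ has a cycle of size more than $10b$, a contradiction.
\end{proof}

Theorem~\ref{thm:main} has the following consequences for ordinary sets of vertices.

\begin{corollary}\label{cor:main}
Let $G$ be a connected graph whose longest paths have size $\ell\ge2$, let $t=C(\ln\ell)^{44}$, and let $\cF$ be a nonempty family of longest paths in $G$.
\begin{enumerate}
\item[(a)] Some vertex lies on at least $|\cF|/t$ members of $\cF$.
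\item[(b)] For every positive integer $k$, some set of at most $k$ vertices meets all but at most $e^{-k/t}|\cF|$ members of $\cF$. In particular, some set of at most $1+t\ln|\cF|$ vertices meets all of them.
\item[(c)] The automorphism group of $G$ has an orbit $O$ on $V(G)$ such that some longest path contains at least $|O|/t$ vertices of $O$.
\end{enumerate}
The same statements hold for longest cycles of size $\ell$ in a $2$-connected graph.
\end{corollary}

\begin{proof}
Applying Theorem~\ref{thm:main} to the uniform distribution on $\cF$ gives (a). For (b), choose vertices one at a time, applying (a) to the members not yet met. For (c), apply (a) to the family of all longest paths, and let $O$ be the orbit of the resulting vertex. Every vertex of $O$ lies on a uniformly random longest path with probability at least $1/t$, so this path contains at least $|O|/t$ vertices of $O$ in expectation. The proofs for cycles are identical.
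\end{proof}

By (b), for each fixed $\alpha>0$, a connected $n$-vertex graph with $\lpt(G)\ge n^\alpha$ must have at least $\exp(n^{\alpha-o(1)})$ longest paths with distinct vertex sets. We have not been able to rule out such graphs. A fractional bound cannot do so by itself, since $\lpt^*(G)\le n/\ell$ holds trivially and says little when longest paths are nearly spanning. We also do not know whether Theorem~\ref{thm:main} extends to the maximum subdivisions studied in~\cite{LMM21}. The exponent $44$ can surely be reduced, and it would be interesting to decide whether $\lpt^*(G)$ is bounded by an absolute constant.

\end{document}
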